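# Optimal and lossless photonic interface between subcarrier wave and dual rail encodings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subcarrier wave (SCW) links need a converter to dual rail qubits in order to use standard quantum repeaters. We show that a static spectral splitter and one frequency shifter convert every subcarrier phase into the corresponding polarization with unit fidelity. For modulation depth $\beta\le2.76$, the converted fraction of all incoming photons is $1-|J_0(2\beta)|$, so the conversion is lossless at $\beta\approx1.2024$. Up to this depth, the efficiency is more than twice that of the ideal Melnik–Moiseev interface, and no quantum operation does better at any pulse intensity. We also find the exact trade-off between fidelity and efficiency, the limit for a single output frequency, and a teleportation scheme that keeps the full gain with one Bell pair. All results are analytical.

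## I. Introduction

Channel loss bounds the range of point-to-point quantum key distribution (QKD) [1]. Quantum repeaters remove this bound, but most designs handle dual rail qubits such as polarization [2]. Networks that use other encodings therefore need interfaces. These have been demonstrated, for example, between discrete and wave-like qubits [3,4] and between polarization and time bins [5].

In SCW QKD the information is the phase of a sinusoidal phase modulation, and it is spread over a comb of sidebands [6,7]. Melnik and Moiseev [8] proposed an interface from this encoding to polarization and measured a fidelity of $0.95\pm0.03$. In their application, Charlie sends an SCW state to Alice, who converts it and teleports it to Bob. Their circuit has three limitations even with perfect components. Opposite sidebands acquire different polarizations, so only one is kept. Higher sidebands carry multiples of the phase and cause errors. Finally, the two rails are unbalanced.

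A later analysis [9] reports deterministic conversion of an arbitrary phase. Only its abstract, which states no efficiency, was available to us, and we claim no priority for phase-faithful conversion as such. Goncharov *et al.* [10] teleport the SCW phase with a dedicated repeater based on cat states.

Abstract transformations of phase-encoded states are also well studied. Gour and Spekkens [11] characterized them by convolutions of number distributions. Dunjko and Andersson [12] reduced their optimization for symmetric sets to a linear program. They applied it to single-mode coherent states, with an optical realization that is asymptotically optimal. To our knowledge, neither the optimum for SCW states nor a circuit that attains it has been given.

Here we obtain both. We first describe a circuit that is exact to all orders in the sidebands, and then consider its implementation. We next state the matching upper bounds and their consequences for teleportation and security. The appendices prove the bounds and compare key rates. We report no experiment or simulation; numerical values come from tabulated Bessel functions.

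## II. Principle scheme

Let $|m\rangle$ denote a photon in the spectral line $\omega_0+m\Omega$. As in Ref. [8], pulses are long compared with $1/\Omega$, so the lines are orthogonal modes and a filter is constant across each of them. An SCW pulse with phase $\phi$ is a coherent state of amplitude $\alpha_0$ and mean photon number $\mu=|\alpha_0|^2$ in the mode

$$|u_\phi\rangle=\sum_{m\in\mathbb Z}J_m e^{im\phi}|m\rangle,\qquad J_m\equiv J_m(\beta).\tag{1}$$

Put $p_m=J_m^2=p_{-m}$ and $D=J_0(2\beta)$. Parseval's identity for $e^{\pm i\beta\sin\theta}$ gives

$$\sum_m p_m=1,\qquad \langle u_0|u_\pi\rangle=\sum_m(-1)^mp_m=D.\tag{2}$$

The even and odd lines thus carry the powers $W_e=(1+D)/2$ and $W_o=(1-D)/2$. We denote the first two positive zeros of $D$ by $\beta_1\approx1.2024$ and $\beta_2\approx2.7600$.

With $|R\rangle,|L\rangle=(|H\rangle\pm i|V\rangle)/\sqrt2$, the target qubit of Ref. [8] is

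$$|q_\phi\rangle=\frac{|R\rangle+e^{i\phi}|L\rangle}{\sqrt2}=e^{i\phi/2}\Big(\cos\frac\phi2|H\rangle+\sin\frac\phi2|V\rangle\Big).\tag{3}$$

A *linear interface* is any network of beam splitters, filters, modulators and losses with vacuum in its auxiliary ports. It acts on amplitudes as an operator $A$ with $\|A\|\le1$ and output space $\mathbb C^2\otimes\mathcal K$. The first factor is polarization, and $\mathcal K$ contains all other degrees of freedom. Its efficiency and fidelity are

$$\eta(\phi)=\|Au_\phi\|^2,\qquad F(\phi)=\frac{\|(\langle q_\phi|\otimes 1)Au_\phi\|^2}{\eta(\phi)}.\tag{4}$$

Here the efficiency refers to all incoming photons, including the carrier. We write $\eta$ and $F$ for the minima over $\phi$, and call the interface *exact* if $F=1$.

With perfect filters, the circuit of Ref. [8] puts the amplitude $J_m(J_0|R\rangle+e^{im\phi}|L\rangle)$ into each line $m\ne0$. Keeping the line $m=1$ gives

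$$\eta_{\rm MM}=p_1(1+p_0),\qquad F_{\rm MM}=\frac{(1+J_0)^2}{2(1+p_0)}.\tag{5}$$

That circuit compares every sideband with the carrier, which produces the phase $m\phi$. We instead compare every line with its neighbour, because the relative phase of neighbours is always $\phi$. Choose numbers $x_m$ such that

$$x_m\ge0,\qquad x_{m-1}+x_m\le p_m.\tag{6}$$

This is the condition of Refs. [11,12] specialized to a qubit target. The circuit has three steps.

1. A static splitter sends line $m$ to arm $R$ with amplitude coefficient $\sqrt{x_m}/J_m$, and to arm $L$ with coefficient $\sqrt{x_{m-1}}/J_m$. Both are zero if $J_m=0$. By Eq. (6) the splitter is passive. Any remainder leaves through a monitor port.
2. A frequency shifter in arm $L$ lowers all frequencies by $\Omega$.
3. A polarization combiner merges the arms as $|R\rangle$ and $|L\rangle$.

Therefore

$$A|m\rangle=\frac{\sqrt{x_m}\,|R,m\rangle+\sqrt{x_{m-1}}\,|L,m-1\rangle}{J_m}.\tag{7}$$

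Inserting Eq. (1) and shifting the index in the second term gives

$$A|u_\phi\rangle=|q_\phi\rangle\otimes|k_\phi\rangle,\qquad |k_\phi\rangle=\sum_m\sqrt{2x_m}\,e^{im\phi}|m\rangle.\tag{8}$$

Every output line has exactly the polarization $q_\phi$, and the efficiency $2\sum_mx_m$ does not depend on $\phi$.

**Result 1.** *For $0<\beta\le\beta_2$, the weights*

$$x_0=x_{-1}=\frac{p_0-\max(D,0)}2,\qquad x_m=x_{-1-m}=p_{m+1}-p_{m+2}+p_{m+3}-\cdots\quad(m\ge1)\tag{9}$$

*give an exact interface with efficiency*

$$\eta_*=1-|J_0(2\beta)|.\tag{10}$$

*At $\beta=\beta_1$, every photon is converted.*

*Proof.* For $|m|\ge2$ the series telescope to $x_{m-1}+x_m=p_m$. Equation (2) reads $D=p_0-2p_1+2x_1$, so

$$x_{-1}+x_0=p_0-\max(D,0),\qquad x_0+x_1=x_{-2}+x_{-1}=p_1-\tfrac12\max(-D,0).$$

The upper bounds in Eq. (6) hold, and the unused power totals $|D|$.

It remains to check positivity. Appendix A.1 shows that $p_2\ge p_3\ge\cdots$ for $\beta\le3$. Hence $0\le x_m\le p_{m+1}$ for $m\ge1$. If $\beta_1\le\beta\le\beta_2$, then $D\le0$ and $x_0=p_0/2\ge0$. If $\beta\le\beta_1$, then $p_1\ge p_2$ by the same appendix, and $x_0=p_1-x_1\ge p_1-p_2\ge0$. ∎

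For the four BB84 phases, the efficiency (10) is attainable at every $\beta>0$ (Appendix A.5).

## III. Implementation

Spectral splitters and frequency shifters have been proposed before for qubits stored in two sidebands [13]. The new ingredient here is the set of ratios (9), which lets one shifter serve the whole comb.

At $\beta_1$, the fractions of power sent to arm $L$ from the lines $m=0,1,2,3$ are $0.500$, $0.902$, $0.958$ and $0.977$. Line $-m$ sends the same fraction to arm $R$. The splitter can be truncated without loss of fidelity, since Eq. (8) holds for any solution of Eq. (6). Using only the lines $|m|\le2$, with the same $x_{-2},\dots,x_1$, gives $\eta=4p_1\approx0.996$.

For $\beta<\beta_1$, the monitor port receives only the carrier, with relative power $D$. It remains available for strong-reference monitoring [8,14].

The shifter can be a phase modulator driven by a $2\pi$ sawtooth [15] locked to the subcarrier clock. A real shifter acts as $|m\rangle\mapsto\sum_ng_n|m-n\rangle$ and has transmission $G=\sum_n|g_n|^2$. Attenuate arm $R$ to the same $G$, and set the arm phase so that $g_1>0$. On averaging over $\phi$, each arm carries the power $G\sum_m x_m$, and the interference term in Eq. (4) is $\sqrt G\,g_1\sum_m x_m$. The mean efficiency and the count-weighted fidelity are then

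$$\bar\eta=G\eta_*,\qquad \bar F=\tfrac12\big(1+g_1/\sqrt G\big).\tag{11}$$

For example, a shifter with 99% of its output in the desired order gives $\bar F>0.997$.

For $\beta\le1$, the optimum can also be approached with the sinusoidal modulator of Ref. [8]. Drive it at a depth $\gamma$ that satisfies $J_0(\beta)J_1(\gamma)=J_1(\beta)$. This is possible because $J_1/J_0<0.576$ in this range, while $\max_\gamma J_1(\gamma)\approx0.582$. The lines $m=\pm1$ then have amplitudes $\pm J_1(|R\rangle+e^{\pm i\phi}|L\rangle)$, and the other lines are filtered out.

Now delay $V$ by $\pi/(2\Omega)$, which is 52 ps at 4.8 GHz, and trim its phase to zero at $m=1$. This reverses the sign of $V$ at $m=-1$ and so exchanges $R$ and $L$ in that line. Both lines then carry $q_\phi$, and $\eta=4p_1$.

Higher sidebands are nevertheless required for lossless conversion. An exact linear interface that discards the lines $|m|\ge2$ has $\eta\le\min(4p_1,2p_0)$, whose maximum over $\beta$ is about $0.953$ (Appendix A.5).

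## IV. Results and Discussion

For every $0<\beta\le\beta_1$,

$$\eta_*=4(p_1+p_3+\cdots)>2p_1(1+p_0)=2\eta_{\rm MM},\tag{12}$$

while $F_{\rm MM}<1$. Table I gives examples. It compares ideal circuits. The infidelity measured in Ref. [8] at $\beta=0.15$ is technical, and our circuit would also need interferometric stabilization.

| $\beta$ | $\eta_{\rm MM}$ | $F_{\rm MM}$ | One line, $2p_1$ | Sinusoidal, $4p_1$ | Optimal, $\eta_*$ |
|---|---|---|---|---|---|
| 0.15 | 0.0111 | >0.9999 | 0.0112 | 0.0224 | 0.0224 |
| 0.70 | 0.192 | 0.996 | 0.216 | 0.433 | 0.433 |
| 1.00 | 0.307 | 0.983 | 0.387 | 0.775 | 0.776 |
| $\beta_1$ | 0.361 | 0.962 | 0.498 | n/a | 1 |

*Table I. Ideal performance. The last three columns are efficiencies at unit fidelity.*

The next three results are proved in Appendix A. The first shows that nonlinear optics, ancillary photons and feed-forward cannot improve on Eq. (10).

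**Result 2.** *Suppose a heralded quantum operation acts on the whole SCW pulse and outputs $|q_\phi\rangle$ whenever it succeeds. Its success probability, averaged over $\phi=0,\pi$, satisfies*

$$P\le1-e^{-\mu(1-D)}.\tag{13}$$

*If the optical phase of the pulse is randomized, $D$ can be replaced by $|D|$.*

The output (8) contains at least one photon with probability $1-e^{-\mu\eta_*}$. This equals the bound at every $\mu$ for $\beta\le\beta_1$, and for phase-randomized pulses up to $\beta_2$. To obtain a heralded single qubit, one would append a nondemolition vacuum test and discard surplus photons.

If errors are tolerated, the same circuit with different splitting ratios remains optimal. Write $\sigma=2\sqrt{F(1-F)}$.

**Result 3.** *For $0<\beta\le\beta_1$ and $1/2<F\le1$, the largest efficiency of a linear interface with fidelity at least $F$ is*

$$\eta=\min\Big\{1,\ \frac{1-J_0(2\beta)}{1-\sigma}\Big\}.\tag{14}$$

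The output (8) occupies several lines. The next result shows that this cannot be avoided.

**Result 4.** *Let $0<\beta\le3/2$, and let the output of a linear interface occupy one line, $\dim\mathcal K=1$. If its fidelity is at least $F>1/2$ for all $\phi\in[0,2\pi)$, then*

$$\eta\le\frac{2J_1^2(\beta)}{1-\sigma}.\tag{15}$$

*Equality is attainable whenever the right side is at most $p_0+p_1$.*

**Teleportation.** A multi-line output suits polarization analysers and spectrally multiplexed repeaters [16], since each line is a coherent pulse with polarization $q_\phi$. It does not match a single-line photon in an ordinary Bell measurement. For the BB84 phases, one Bell pair still suffices to keep the full gain, by an adaptation of the beam-splitter Bell analyser [17].

Let Alice and Bob share $(|RR\rangle+|LL\rangle)/\sqrt2$. Alice filters the SCW pulse so that each $J_m$ becomes $t_m\in[0,|J_m|]$, with

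$$\sum_{m\ \rm even}t_m^2=\sum_{n\ \rm odd}t_n^2=\min(W_e,W_o)=\eta_*/2.$$

She maps her entangled photon to the polarization of the pulse by

$$|R\rangle\mapsto\sqrt{2/\eta_*}\sum_{n\ \rm odd}t_n|n\rangle,\qquad |L\rangle\mapsto\sqrt{2/\eta_*}\sum_{m\ \rm even}t_m|m\rangle.$$

This map is an isometry of modes. It is therefore lossless linear optics, although it needs several frequency shifts. Alice mixes the two beams on a 50:50 beam splitter and counts photons in every line. She accepts if there are exactly two, one in an even line $m$ and one in an odd line $n$.

The signal photon can have been in either line. For output ports $\zeta_m,\zeta_n=\pm1$, the two amplitudes add to give Bob's unnormalized state

$$\frac{\alpha_0e^{-\mu\eta_*/2}\,t_mt_n}{2\sqrt{\eta_*}}\big(\zeta_ne^{im\phi}|R\rangle+\zeta_me^{in\phi}|L\rangle\big).\tag{16}$$

Since $n-m\equiv\pm1\pmod4$, we have $e^{i(n-m)\phi}=e^{\pm i\phi}$ for every BB84 phase. Bob corrects the sign $\zeta_m\zeta_n$, and exchanges $R$ and $L$ if $n-m\equiv-1$. He then holds exactly $|q_\phi\rangle$. Summing the squared norms over ports and lines gives

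$$P_{\rm tel}=\tfrac12\,\mu\eta_*e^{-\mu\eta_*}.\tag{17}$$

The interface of Ref. [8], followed by the standard analyser, gives the same expression with $\eta_{\rm MM}$ in place of $\eta_*$. For weak pulses and $\beta\le\beta_1$, the rate is thus more than doubled.

**Trust in the interface.** Reference [8] assumes that Alice's node is trusted. Equation (8) shows that this assumption is necessary. The symmetry $x_{-1-m}=x_m$ implies

$$\langle k_\phi|k_{\phi+\pi}\rangle=2\sum_m(-1)^mx_m=0,\tag{18}$$

so the spectrum holds a second perfect copy of the bit. This is a "leak" in the sense of Ref. [12].

Suppose the pulses are phase randomized and $\beta\le\beta_1$. Let the honest node emit one line with amplitude $\alpha_0(a|R\rangle+be^{i\phi}|L\rangle)$, where $|a|^2,|b|^2\le\eta_*/2$. This includes the interface of Ref. [8]. A dishonest node applies Eq. (7) and measures the photon number $N$. It stores the spectral factor $k_\phi^{\otimes N}$, re-emits $q_\phi^{\otimes N}$ in one line, and attenuates the two polarizations to match $a$ and $b$.

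The emitted state equals the honest one for all $\phi$ and $\mu$. Once the basis is announced, however, Eq. (18) reveals the bit of every nonempty pulse. Unlike the related channel attack of Ref. [18], this attack is unaffected by decoy intensities. For the same reason, the multi-line output should be measured or teleported inside the trusted node. We make no claim about the security of the Charlie–Alice link against general attacks.

In summary, pairing neighbouring lines converts SCW states to dual rail qubits with unit fidelity and the optimal efficiency $1-|J_0(2\beta)|$. The higher sidebands, previously a source of error, are what make lossless conversion possible. The main practical requirement is a low-loss frequency shifter.

## Appendix A: Derivation of the bounds

### 1. Bessel inequalities

For integers $m\ge0$ and $0<\beta\le m+1$,

$$0<J_{m+1}\le\frac{\beta}{2m+2-\beta}\,J_m\le J_m.\tag{A1}$$

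For large $m$ we have $J_m\sim(\beta/2)^m/m!$, so $0<J_{m+1}\le J_m$. Suppose that $0<J_{m+2}\le J_{m+1}$ and $\beta\le m+1$. The Bessel recurrence gives

$$J_m=\frac{2m+2}\beta J_{m+1}-J_{m+2}\ge\frac{2m+2-\beta}\beta J_{m+1}\ge J_{m+1}.$$

Downward induction proves Eq. (A1). We need two consequences.

For $\beta\le2$, the power series gives $J_1\ge\beta/2-\beta^3/16\ge\beta/4$. Hence

$$p_{m+1}\le(\beta/4)^2p_m\le p_1p_m\qquad(m\ge2).\tag{A2}$$

For $\beta\le3/2$, Eq. (A1) gives $J_{m+1}\le J_m/3$ for $m\ge2$. It follows that $J_1=(4/\beta)J_2-J_3\ge\frac73J_2$. Thus $mJ_m$ decreases for $m\ge1$, and

$$\max_m m^2p_m=p_1.\tag{A3}$$

### 2. Two-state bound and Result 2

The following argument underlies the known limits on unambiguous [19] and error-tolerant [20] discrimination of two states. We give it in the form needed here.

Let $A$ be a contraction into $\mathbb C^2\otimes\mathcal K$. Let the unit vectors $v_1,v_2$ have targets $H,V$, efficiencies $\eta_1,\eta_2$ and fidelities $\cos^2\theta_i\ge F\ge1/2$, with $0\le\theta_i\le\pi/4$. The Cauchy–Schwarz inequality, applied to the $H$ and $V$ components separately, gives

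$$|\langle Av_1|Av_2\rangle|\le\sqrt{\eta_1\eta_2}\,\sin(\theta_1+\theta_2)\le\sigma\sqrt{\eta_1\eta_2}.$$

Since $1-A^\dagger A\ge0$, we also have $|\langle v_1|1-A^\dagger A|v_2\rangle|\le\sqrt{(1-\eta_1)(1-\eta_2)}$. Add the two inequalities and bound each geometric mean by the arithmetic mean. This gives

$$\frac{\eta_1+\eta_2}2\,(1-\sigma)\le1-|\langle v_1|v_2\rangle|.\tag{A4}$$

By Stinespring's theorem, the success branch of any heralded operation has the form $\rho\mapsto\mathrm{Tr}_{\mathcal K}A\rho A^\dagger$, with $A$ a contraction on Fock space. The two coherent pulses have overlap $e^{-\mu(1-D)}$. Equation (A4) with $\sigma=0$ then gives Eq. (13).

A phase-randomized pulse is a Poisson mixture of the states $u_\phi^{\otimes N}$. The output is pure, so every term that can succeed must yield $q_\phi$. The overlap for term $N$ is $D^N$, and therefore

$$P\le\sum_{N\ge1}e^{-\mu}\frac{\mu^N}{N!}\big(1-|D|^N\big)=1-e^{-\mu(1-|D|)}.\qquad∎$$

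### 3. Result 3

The upper bound is Eq. (A4) applied to $u_0$ and $u_\pi$. For attainability it suffices to take $\sigma\le D$, since $\sigma=D$ already gives $\eta=1$. Put

$$\lambda=\frac{1+\sigma}{1-\sigma},\qquad 1\le\lambda\le\frac{W_e}{W_o}.$$

Let $\lambda_m=\lambda$ for even $m$ and $\lambda_m=1$ for odd $m$, and set $r_m=p_m/\lambda_m$.

The sequence $r_m$ is nonincreasing for $m\ge1$. For odd $m$, the inequality $r_{m+1}\le r_m$ follows from Eq. (A1). For even $m$, it follows from Eq. (A2) and $p_1\le W_o\le1/\lambda$. Hence

$$y_m=y_{-1-m}=r_{m+1}-r_{m+2}+\cdots\ge0\qquad(m\ge0).$$

Define

$$A|m\rangle=\frac{\sqrt{\lambda_m}}{J_m}\big(\sqrt{y_m}\,|R,m\rangle+\sqrt{y_{m-1}}\,|L,m-1\rangle\big).$$

Every sideband is used completely, because $\lambda_m(y_{m-1}+y_m)=p_m$ for $m\ne0$. The power taken from the carrier is

$$2\lambda y_0=\lambda W_o-(W_e-p_0)\le p_0.$$

The images of different lines are orthogonal, so $A$ is a contraction. Its efficiency is

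$$1-p_0+2\lambda y_0=(1+\lambda)W_o=\frac{1-D}{1-\sigma}.$$

Output line $m$ has polarization proportional to $\sqrt{\lambda_m}|R\rangle+\sqrt{\lambda_{m+1}}e^{i\phi}|L\rangle$. For all $m$ and $\phi$, its fidelity is

$$\frac12+\frac{\sqrt\lambda}{1+\lambda}=\frac{1+\sqrt{1-\sigma^2}}2=F.\qquad∎$$

### 4. Result 4

Assume $\eta>0$ and write $Au_\phi=a(\phi)|R\rangle+b(\phi)|L\rangle$. Each of $a$ and $b$ has the form $c(\phi)=\sum_mc_mJ_me^{im\phi}$ with $\sum_m|c_m|^2\le1$, so both are smooth. The fidelity condition reads

$$2\,\mathrm{Re}\big(a^*b\,e^{-i\phi}\big)\ge(2F-1)\,\eta(\phi)>0.\tag{A5}$$

It implies $(|a|^2-|b|^2)^2=\eta(\phi)^2-4|ab|^2\le\sigma^2\eta(\phi)^2$. Thus $|a|^2$ and $|b|^2$ are both at least $(1-\sigma)\eta/2$.

By Eq. (A5), the closed curve $a^*be^{-i\phi}$ stays in the right half-plane, so its winding number about the origin is zero. The winding numbers of $a$ and $b$ therefore differ by one, and at least one of them is nonzero.

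Call that function $c$, and let brackets denote the average over $\phi$. Its winding number is $\langle(\arg c)'\rangle$, so $\langle[(\arg c)']^2\rangle\ge1$. Parseval's identity and Eq. (A3) give

$$\frac{(1-\sigma)\eta}2\le\big\langle|c|^2[(\arg c)']^2\big\rangle\le\big\langle|c'|^2\big\rangle=\sum_mm^2p_m|c_m|^2\le p_1.$$

This is Eq. (15). Equality holds for $A=\sqrt\lambda\,(J_1/J_0)|R\rangle\langle0|+|L\rangle\langle1|$ with $\lambda=(1+\sigma)/(1-\sigma)$. This operator is a contraction exactly when $(1+\lambda)p_1\le p_0+p_1$. ∎

### 5. Arbitrary modulation depth

At any $\beta$, circuits of the form (7) perform as well as any exact linear interface. Given such an interface, put $\kappa_m=J_m(\langle R|\otimes1)A|m\rangle$. Exactness means that the $L$ component of $Au_\phi$ equals $e^{i\phi}$ times its $R$ component. Comparing Fourier coefficients gives

$$J_mA|m\rangle=|R\rangle\otimes\kappa_m+|L\rangle\otimes\kappa_{m-1}.$$

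Hence $x_m=\|\kappa_m\|^2$ satisfies Eq. (6), and the mean efficiency is $2\sum_mx_m$. If the lines $|m|\ge2$ are discarded, only $x_{-1}$ and $x_0$ can be nonzero. Equation (6) then gives $\eta\le\min(4p_1,2p_0)$.

For the BB84 phases, group the lines by their residue $j$ modulo 4. Then $u_\phi=\sum_j\sqrt{w_j}\,e^{ij\phi}|e_j\rangle$, where $w_j=\sum_{m\equiv j}p_m$ and the vectors $e_j$ are orthonormal. Use Eq. (7) with cyclic indices, with $e_j$ and $\sqrt{w_j}$ in place of $|m\rangle$ and $J_m$, and with

$$x_j=\frac{w_jw_{j+1}}{\max(W_e,W_o)}.$$

Then $x_{j-1}+x_j\le w_j$, and $2\sum_jx_j=2\min(W_e,W_o)=1-|D|$. This is optimal by Eq. (A4). It requires a general mode converter in place of the single shifter.

## Appendix B: Key rate comparison

We use the collective beam-splitter attack model of Refs. [7,8], with perfect filters, no dark counts and $0<\beta\le\beta_1$. For weak received pulses, the BB84 key rate is

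$$K=\tfrac12\nu\epsilon T\mu\,Y\,[1-fh(Q)-\chi],\qquad \chi=h\Big(\frac{1-e^{-\mu(1-T)(1-D)}}2\Big).\tag{B1}$$

Here $\nu$ is the repetition rate, $\epsilon$ the detector efficiency, $T$ the channel transmittance, $f$ the error-correction efficiency and $h$ the binary entropy. The receiver enters only through the error rate $Q$ and the fraction $Y$ of photons that reach a detector when the bases agree.

### 1. Traditional scheme

Bob remodulates the pulse with a guessed phase. Half of the time the total depth is $2\beta$, and the sidebands hold the fraction $1-D^2$ of the light. Otherwise they are empty. Thus $Y=(1-D^2)/2$ and $Q=0$.

### 2. Schemes with two state discriminator

With the interface of Ref. [8], line $m\ne0$ delivers the powers $\frac12p_m|e^{im\phi}\pm J_0|^2$ to the two detectors. Averaged over $\phi=0,\pi$, the wrong detector receives $\frac12p_m(1-J_0)^2$ for odd $m$ and $\frac12p_m(1+J_0^2)$ for even $m$. Summation gives

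$$Y=1-J_0^4,\qquad Q=\frac12-\frac{J_0(1-D)}{2(1-J_0^4)}.\tag{B2}$$

This intrinsic error is about 1.9% at $\beta=0.7$ and about 8% at $\beta_1$.

The interface (9) gives $Y=1-D$ and $Q=0$. By Result 2, no error-free receiver has a larger $Y$. To compare with Eq. (B2), write $J_0(\beta)=\prod_k(1-z_k)$, where $z_k=\beta^2/j_{0,k}^2\le1/4$ and $j_{0,k}$ are the positive zeros of $J_0$. Since $(1-z_k)^4>1-4z_k\ge0$, we obtain $J_0^4>D$.

The new receiver therefore detects more photons than that of Ref. [8], makes no intrinsic errors, and has the same $\chi$. Its key rate is strictly larger for all $\mu>0$, $T>0$ and $0<\beta\le\beta_1$. It exceeds the traditional rate by the factor $2/(1+D)$.

With perfect filters, the three rates approach each other as $\beta\to0$ at fixed $\mu\beta^2$, so the advantage concerns finite modulation depth. As in Ref. [8], this comparison covers one attack and is not a general security proof.

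## References

[1] S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. **8**, 15043 (2017).

[2] N. Sangouard, C. Simon, H. de Riedmatten, and N. Gisin, Rev. Mod. Phys. **83**, 33 (2011).

[3] D. V. Sychev *et al.*, Nat. Commun. **9**, 3672 (2018).

[4] T. Darras *et al.*, "A quantum-bit encoding converter," arXiv:2211.10457.

[5] V. Nehra *et al.*, "Photonic qubit encoding interconversion for heterogeneous quantum networking," arXiv:2604.02081.

[6] J.-M. Mérolla, Y. Mazurenko, J.-P. Goedgebuer, and W. T. Rhodes, Phys. Rev. Lett. **82**, 1656 (1999).

[7] G. P. Miroshnichenko *et al.*, Opt. Express **26**, 11292 (2018).

[8] K. S. Melnik and E. S. Moiseev, "Photonic interface between subcarrier wave and dual rail encodings," arXiv:2209.11719.

[9] K. S. Melnik, E. S. Moiseev, L. R. Gilyazov, and S. A. Moiseev, Kvantovaya Elektronika **53**, 837 (2023).

[10] R. Goncharov *et al.*, "Quantum repeaters and teleportation via entangled phase-modulated multimode coherent states," arXiv:2211.03597.

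[11] G. Gour and R. W. Spekkens, New J. Phys. **10**, 033023 (2008).

[12] V. Dunjko and E. Andersson, "Transformations between symmetric sets of quantum states," arXiv:1206.5093.

[13] E. H. Huntington and T. C. Ralph, Phys. Rev. A **69**, 042318 (2004).

[14] M. Koashi, Phys. Rev. Lett. **93**, 120501 (2004).

[15] D. M. S. Johnson, J. M. Hogan, S.-w. Chiow, and M. A. Kasevich, Opt. Lett. **35**, 745 (2010).

[16] N. Sinclair *et al.*, Phys. Rev. Lett. **113**, 053603 (2014).

[17] S. L. Braunstein and A. Mann, Phys. Rev. A **51**, R1727 (1995).

[18] A. Gaidash, G. Miroshnichenko, and A. Kozubov, "Post-selective attack with multi-mode projection onto Fock subspace," arXiv:2603.22122.

[19] I. D. Ivanovic, Phys. Lett. A **123**, 257 (1987); D. Dieks, *ibid.* **126**, 303 (1988); A. Peres, *ibid.* **128**, 19 (1988).

[20] A. Chefles and S. M. Barnett, J. Mod. Opt. **45**, 1295 (1998).
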